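\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bd}[1]{\partial\overline{#1}}
\DeclareMathOperator{\rk}{rk}

\title{Equators and the Murai--Nevo Conjecture for Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

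\begin{abstract}
Murai and Nevo conjectured that the coefficients of the $\cc\dd$-index form the flag $f$-vector of a colored simplicial complex. We prove this for all polytopes of dimension at most $7$. In arbitrary dimension $n$, we prove it for all polytopes in which no facet accounts for more than a $2^{-n^2}$ fraction of a nontrivial coefficient. For every $n$-polytope, we show that the conjecture holds up to a factor of $2^{n-1}$, and that the $\cc\dd$-index satisfies every multiplicative inequality valid for colored complexes.
\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a simplicial polytope are subject to linear equations, linear inequalities and nonlinear inequalities. After the equations are eliminated, all of the inequalities fit into one statement: the $g$-vector is the Hilbert function of a standard graded algebra. For a general polytope, one counts chains of faces instead, and the equations are eliminated by passing to the $\cc\dd$-index \cite{BK}. Stanley \cite{St94} proved that its coefficients are non-negative for polytopes, and Karu \cite{Ka06} extended this to Gorenstein* posets.

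Much less is known about nonlinear inequalities. For a sphere $X$ of dimension $n-1$ and $S\subseteq[n-1]$, let $\alpha_S(X)$ be the coefficient of the $\cc\dd$-word whose letters $\dd$ begin at the positions in $S$. The following was proposed in 2012.

\begin{conjecture}[Murai--Nevo {\cite[Conjecture 4.3]{MN}}]\label{conj}
For every regular CW sphere $X$ of dimension $n-1$, there is an $(n-1)$-colored simplicial complex $\Delta$ with $f_S(\Delta)=\alpha_S(X)$ for all $S\subseteq[n-1]$.
\end{conjecture}

Equivalently, the $\cc\dd$-index should be the Hilbert function of a standard multigraded algebra \cite{Ka15}. For polytopes, this would be a counterpart of the nonlinear half of the $g$-theorem.

Murai and Nevo proved the conjecture for $n\le5$, where words have at most two letters $\dd$. They also proved, for a class of shellable spheres containing all polytopes, the coarser statement obtained by setting $\cc=1$. Murai and Yanagawa \cite{MY} showed that $\alpha_S\le\prod_{i\in S}\alpha_{\{i\}}$. Karu \cite{Ka15} proved the conjecture for simplicial spheres. For shellable spheres he obtained the inequality $\alpha_{S\sqcup T}\le\alpha_S\alpha_T$, and he showed by an example that these inequalities do not suffice when $n=6$. To our knowledge, the conjecture has remained open for polytopes in every dimension $n\ge6$.

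Our starting point is the work of Caster, Guyer and Samper \cite{CGS}. Building on Stanley \cite{St94} and Lee \cite{Lee}, they divide the $\cc\dd$-index among the facets, and each letter $\dd$ in their recursion is produced by the boundary of a partition class. We call these boundaries \emph{equators}. We read the recursion as a recipe for $\Delta$: each equator is a vertex, and its $\cc\dd$-index prescribes the link of that vertex. Recursions of this kind also underlie the results of \cite{MN} and \cite{Ka15}. The difficulty is that all the links have to fit into one complex of prescribed size. Our first theorem overcomes it in the first two open dimensions.

\begin{maintheorem}\label{thm:A}
Conjecture~\ref{conj} holds for all $S$-shellable spheres with $n\le7$. In particular, it holds for all polytopes of dimension at most $7$.
\end{maintheorem}

The proof constructs a bipartite graph of the correct size that accommodates all subspheres of $X$ at once. It uses a generic choice of basis, as in algebraic shifting and its colored versions \cite{BN,KNN}.

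In higher dimensions, we average the equators instead of embedding them one by one. This gives the conjecture up to a constant factor.

\begin{maintheorem}\label{thm:B}
Let $X$ be an $S$-shellable sphere of dimension $n-1$, for instance the boundary of an $n$-polytope. For every integer $m\ge1$ there is an $(n-1)$-colored complex $\Delta_m$ with
\[
\alpha_S(X)^m\le f_S(\Delta_m)\le 2^{n-1}\alpha_S(X)^m\qquad\text{for all }S\subseteq[n-1].
\]
\end{maintheorem}

Letting $m$ grow shows that the $\cc\dd$-index satisfies every multiplicative inequality that the conjecture predicts, with no loss of constants. Karu's inequality is one of these. Finally, the factor $2^{n-1}$ can be removed unless a single facet is responsible for a sizable part of the $\cc\dd$-index.

\begin{maintheorem}\label{thm:C}
Let $P$ be an $n$-polytope. Suppose that $\alpha_T(\partial F)\le 2^{-n^2}\alpha_T(\partial P)$ for every facet $F$ and every nonempty $T\subseteq[n-1]$. Then Conjecture~\ref{conj} holds for $\partial P$.
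\end{maintheorem}

For example, in each dimension the conjecture holds for all but finitely many cubical polytopes. We do not obtain the exact statement for every polytope of dimension $n\ge8$, and the three theorems say nothing about spheres that are not $S$-shellable.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:low} introduces equators and proves Theorem~\ref{thm:A}. Section~\ref{sec:box} proves Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:future} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

A \emph{sphere} is a regular CW complex homeomorphic to a sphere. We include the empty cell, and we regard $\{\emptyset\}$ as a sphere. The \emph{rank} of a cell or complex is its dimension plus one. For a cell $\sigma$, we write $\overline\sigma$ for its closure and $\bd\sigma$ for its boundary sphere. A \emph{subsphere} is a subcomplex that is a sphere.

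A sphere $X$ of rank $n$ has a $\cc\dd$-index $\Phi_X$, which is homogeneous of degree $n$ in non-commuting variables $\cc$ and $\dd$ of degrees $1$ and $2$. See \cite{BK,St94} for the definition. The coefficient of $\cc^n$ is $1$, and duality of polytopes reverses every word.

\begin{definition}
A set of integers is \emph{sparse} if no two of its elements are consecutive. For a sparse set $S\subseteq[n-1]$, let $\alpha_S(X)$ be the coefficient in $\Phi_X$ of the word with a $\dd$ in positions $i,i+1$ for each $i\in S$ and a $\cc$ in all other positions. For any other set $S$, let $\alpha_S(X)=0$. We omit braces in subscripts.
\end{definition}

\begin{definition}
A simplicial complex $\Delta$ is \emph{$(n-1)$-colored} if its vertices are given colors in $[n-1]$ so that the vertices of each face have distinct colors. The number of faces with color set $S$ is denoted by $f_S(\Delta)$.
\end{definition}

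Ehrenborg and Readdy \cite{ER} showed that $\sum_{\sigma\ne\emptyset}\Phi_{\bd\sigma}\otimes\Phi_{[\sigma,\hat1]}$ is the image of $\Phi_X$ under the derivation with $\cc\mapsto2(1\otimes1)$ and $\dd\mapsto\cc\otimes1+1\otimes\cc$. Extracting the terms whose second factor is $\cc^{n-r}$ gives
\begin{equation}\label{eq:coproduct}
\sum_{\rk\sigma=r}\alpha_T(\bd\sigma)=2\alpha_T(X)+\alpha_{T\cup\{r-1\}}(X)+\alpha_{T\cup\{r\}}(X)
\end{equation}
for $1\le r\le n$ and sparse $T\subseteq[r-2]$.

Let $C_r(X)$ be the real vector space spanned by the oriented cells of rank $r$, and let $Z_r(X)$ be the space of cycles in the augmented cellular chain complex. This complex is exact below rank $n$. By \eqref{eq:coproduct} with $T=\emptyset$, we have $\dim C_r(X)=2+\alpha_{r-1}(X)+\alpha_r(X)$. Induction on $r$ therefore gives
\begin{equation}\label{eq:cycles}
\dim Z_r(X)=\alpha_r(X)+1\qquad(0\le r\le n).
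\end{equation}

A \emph{coefficient system} $M$ on $X$ consists of vector spaces $M_\sigma$ and compatible maps $M_\rho\to M_\sigma$ for $\rho\le\sigma$. Its cochain complex is $C^r(X;M)=\bigoplus_{\rk\sigma=r}M_\sigma$, with the usual signed coboundary $\delta$. Consider the system that equals $\RR$ on the cells $\sigma\ge\rho$ and $0$ elsewhere, where $\rho\neq\emptyset$. It computes the local cohomology of $X$ at a point of $\rho$. Thus its cohomology is concentrated in rank $n$, where evaluation on the fundamental cycle identifies it with $\RR$.

\begin{lemma}[Ehrenborg--Karu]\label{lem:EK}
If $Y$ is a subsphere of $X$ of codimension one, then $\Phi_Y\,\cc\le\Phi_X$ coefficientwise.
\end{lemma}

Indeed, $Y$ separates $X$ into two homology balls. Hence $X$ is a subdivision of the sphere obtained by attaching two cells along $Y$, whose $\cc\dd$-index is $\Phi_Y\cc$. The $\cc\dd$-index weakly increases under subdivision by \cite[Theorem 1.5]{EK}; compare \cite[Lemmas 2.4 and 2.5]{MN}.

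\begin{definition}[\cite{St94}]
A sphere $X$ of rank $n$ is \emph{$S$-shellable} if $n=0$, or if its facets have an order $\sigma_1,\dots,\sigma_t$ with the following properties.
\begin{enumerate}[(a)]
\item The sphere $\bd{\sigma_1}$ is $S$-shellable.
\item For $1<i<t$, let $\Gamma_i$ be the closure of the set of cells of $\bd{\sigma_i}$ that lie in no earlier facet. Attaching one new facet $\tau_i$ to $\Gamma_i$ along $\partial\Gamma_i$ gives a sphere $\tilde\Sigma\Gamma_i$ of rank $n-1$, and this sphere has an $S$-shelling that starts with $\tau_i$.
\end{enumerate}
\end{definition}

The boundary of every polytope is $S$-shellable \cite{St94}. The facet-by-facet recursion of \cite{St94} and \cite[Theorem A]{CGS} reads
\begin{equation}\label{eq:recursion}
\Phi_X=\Phi_{\bd{\sigma_1}}\,\cc+\sum_{1<i<t}\Phi_{\partial\Gamma_i}\,\dd+\sum_{1<i<t}\bigl(\Phi_{\tilde\Sigma\Gamma_i}-\Phi_{\partial\Gamma_i}\,\cc\bigr)\cc .
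\end{equation}

\section{Equators and Low Dimensions}\label{sec:low}

In this section we unroll the recursion \eqref{eq:recursion} and prove Theorem~\ref{thm:A}. We start with the smallest polytope whose $\cc\dd$-index has a word with three letters $\dd$.

\subsection{A Motivating Example}\label{sec:ex}
Let $X$ be the boundary of the $6$-simplex. Its coefficients for the colors $1,3,5$ are
\[
\alpha_1=5,\quad\alpha_3=19,\quad\alpha_5=5,\quad\alpha_{1,3}=25,\quad\alpha_{1,5}=18,\quad\alpha_{3,5}=25,\quad\alpha_{1,3,5}=34.
\]
The five spheres $\partial\Gamma_2,\dots,\partial\Gamma_6$ are joins of boundaries of simplices:
\[
\begin{array}{c|c|ccc}
Q&\text{copies}&\alpha_1(Q)&\alpha_3(Q)&\alpha_{1,3}(Q)\\\hline
\partial\Delta^4&2&3&3&4\\
\partial\Delta^1*\partial\Delta^3&2&4&6&8\\
\partial\Delta^2*\partial\Delta^2&1&4&7&10
\end{array}
\]
Counted with multiplicity, the last three columns sum to $18$, $25$ and $34$. So we would like one vertex of color $5$ for each $Q$, whose link is a bipartite graph with the parameters in its row. These links must lie in one graph on $5+19$ vertices with only $25$ edges. The graph $[5]\times[5]$ works, since it has at least $4$, $8$ and $10$ edges inside $[3]\times[3]$, $[4]\times[6]$ and $[4]\times[7]$, respectively.

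In general, it is not enough to know that each row is dominated by $(\alpha_1,\alpha_3,\alpha_{1,3})$. The triples $(1,N,N)$ and $(N,1,N)$ are both dominated by $(N,N,N)$, but a graph containing both stars has at least $2N-1$ edges. We will show that the subspheres of a sphere never conflict in this way.

\subsection{Equators}

\begin{definition}
Let $X$ be an $S$-shellable sphere, with all the shellings in its definition fixed. The multiset $\EE(X)$ of \emph{equators} is empty if $X=\{\emptyset\}$. Otherwise it consists of
\begin{enumerate}[(1)]
\item the members of $\EE(\bd{\sigma_1})$;
\item the spheres $\partial\Gamma_i$ for $1<i<t$;
\item the members of $\EE(\tilde\Sigma\Gamma_i)$ that are not of type (1) for $\tilde\Sigma\Gamma_i$, for $1<i<t$.
\end{enumerate}
We write $\EE_k(X)$ for the multiset of equators of rank $k-1$.
\end{definition}

\begin{proposition}\label{prop:equators}
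Let $X$ be an $S$-shellable sphere of rank $n$.
\begin{enumerate}[(a)]
\item For $k\in[n-1]$ and $T\subseteq[k-2]$,
\[
\alpha_{T\cup\{k\}}(X)=\sum_{Q\in\EE_k(X)}\alpha_T(Q).
\]
\item Every equator $Q$ is an $S$-shellable subsphere of $X$, and there is a facet $\sigma$ of $X$ with $\alpha_T(Q)\le\alpha_T(\bd\sigma)\le\alpha_T(X)$ for all $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) says that $\Phi_X=\cc^n+\sum_{Q\in\EE(X)}\Phi_Q\,\dd\,\cc^{\,n-2-\rk Q}$. This follows by induction on $n$, because the three types of equators account for the three terms of \eqref{eq:recursion}. For the third term, recall that $\tau_i$ is the first facet of $\tilde\Sigma\Gamma_i$ and that $\bd{\tau_i}=\partial\Gamma_i$. The same observation shows that all equators are $S$-shellable.

For (b), we claim that there is a chain of spheres $Q=Y_0\subset\dots\subset Y_r=X$, each of codimension one in the next, in which $Y_{r-1}$ is the boundary of a facet. Lemma~\ref{lem:EK} then gives the inequalities. For type (1), append $X$ to a chain for $\bd{\sigma_1}$. For type (2), take $\partial\Gamma_i\subset\bd{\sigma_i}\subset X$. For type (3), take a chain for $\tilde\Sigma\Gamma_i$. Its proper members have rank at most $n-2$, so they avoid $\tau_i$ and lie in $\bd{\sigma_i}$. Replace its last member by $\bd{\sigma_i}$ and append $X$.
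\end{proof}

\subsection{One Graph for All Subspheres}

The next result does not require shellability.

\begin{theorem}\label{thm:graph}
Let $X$ be a sphere of rank $n$, and let $1\le j\le i-2$ and $i\le n-1$. There is a set $G_{j,i}\subseteq[\alpha_j(X)]\times[\alpha_i(X)]$ of size $\alpha_{j,i}(X)$ such that
\[
\bigl|G_{j,i}\cap\bigl([\alpha_j(Q)]\times[\alpha_i(Q)]\bigr)\bigr|\ge\alpha_{j,i}(Q)
\]
for every subsphere $Q$ of $X$ of rank at least $i+1$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item[] \textbf{Step 1:} Realize $\alpha_j$ by a coefficient system $W$ and compute its cohomology.
\item[] \textbf{Step 2:} Show that the products of cycles of rank $i$ with functionals on $W$ span a space of dimension $\alpha_{j,i}+\alpha_j$.
\item[] \textbf{Step 3:} Define $G_{j,i}$ by choosing a greedy basis among generic products.
\item[] \textbf{Step 4:} Restrict the products to a subsphere.
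\end{enumerate}

\begin{proof}
Fix a linear functional $\ell$ on $Z_j(X)$ with $\ell(\partial\rho)\ne0$ for every cell $\rho$ of rank $j+1$. For a subcomplex $Y$, put $W(Y)=Z_j(Y)\cap\ker\ell$. The spaces $W_\sigma=W(\overline\sigma)$ form a coefficient system $W$ under inclusion. By \eqref{eq:cycles}, we have $W_\sigma=0$ if $\rk\sigma\le j+1$, and $\dim W_\sigma=\alpha_j(\bd\sigma)$ otherwise.

In Steps 1 and 2, let $Y$ be any subsphere of $X$ of rank $m\ge i+1$, possibly $X$ itself. Then $\dim W(Y)=\alpha_j(Y)$.

\medskip\noindent
\textbf{Step 1: The cohomology of $W$.} We claim that
\begin{equation}\label{eq:cohomology}
\dim H^{j+2}(Y;W)=\alpha_j(Y),\qquad H^q(Y;W)=0\quad\text{for }j+3\le q\le m-1.
\end{equation}
Let $\mathcal Z$ and $\mathcal C_r$ be the systems $\sigma\mapsto Z_j(\overline\sigma)$ and $\sigma\mapsto C_r(\overline\sigma)$ on $Y$. Since closed cells are acyclic, the boundary maps give an exact sequence
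\[
0\to\mathcal C_m\to\dots\to\mathcal C_{j+1}\to\mathcal Z\to0.
\]
The system $\mathcal C_r$ is a direct sum, over the cells $\rho$ of rank $r$, of the systems equal to $\RR$ above $\rho$. So its only cohomology is $H^m(Y;\mathcal C_r)=C_r(Y)$, and the maps induced on these groups are the boundary maps of $Y$. The spectral sequence of the resolution thus has a single nonzero row. It identifies $H^{m+j+1-r}(Y;\mathcal Z)$ with the homology in rank $r$ of $C_m(Y)\to\dots\to C_{j+1}(Y)$. Hence
\[
\dim H^{j+1}(Y;\mathcal Z)=1,\qquad H^q(Y;\mathcal Z)=0\quad\text{for }j+2\le q\le m-1.
\]
Next let $\mathcal T$ be the system equal to $\RR$ in ranks at least $j+1$ and to $0$ below. Its cochain complex is a truncation of that of $Y$. Therefore $H^q(Y;\mathcal T)=0$ for $j+2\le q\le m-1$, while $H^{j+1}(Y;\mathcal T)$ is the space of coboundaries in rank $j+1$. That space has dimension $\dim Z_j(Y)=\alpha_j(Y)+1$.

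The functional $\ell$ gives an exact sequence $0\to W\to\mathcal Z\to\mathcal T\to0$. Since $H^{j+1}(Y;W)=0$, the long exact sequence yields \eqref{eq:cohomology}.

\medskip\noindent
\textbf{Step 2: The span of the products.} Put $b_r=\alpha_{j,r}(Y)+\alpha_j(Y)$ for $r\ge j+1$, so that $b_{j+1}=\alpha_j(Y)$. By \eqref{eq:coproduct} with $T=\{j\}$,
\[
\dim C^r(Y;W)=b_{r-1}+b_r\qquad(j+2\le r\le m).
\]
Also $C^{j+1}(Y;W)=0$. By \eqref{eq:cohomology} and induction on $r$, the map $\delta\colon C^r(Y;W)\to C^{r+1}(Y;W)$ has rank $b_r$ for $j+2\le r\le m-1$.

Let $K(Y)=\bigoplus_\sigma W_\sigma^*$ be the dual of $C^i(Y;W)$, the sum being over the cells of $Y$ of rank $i$. For $z\in Z_i(X)$ and $v\in W(X)^*$, define
\[
(z\cdot v)_Y=\bigl(z(\sigma)\,v|_{W_\sigma}\bigr)_\sigma\in K(Y).
\]
A cochain $w\in C^i(Y;W)$ is annihilated by all $(z\cdot v)_Y$ with $z\in Z_i(Y)$ if and only if $\sum_\sigma z(\sigma)w_\sigma=0$ for all such $z$. This says that $w$, viewed as a cochain with constant coefficients in $W(Y)$, is a coboundary. As $i<m$, this is equivalent to $\delta w=0$. We conclude that
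\begin{equation}\label{eq:span}
\dim\operatorname{span}\{(z\cdot v)_Y: z\in Z_i(Y),\ v\in W(X)^*\}=b_i=\alpha_{j,i}(Y)+\alpha_j(Y).
\end{equation}

\medskip\noindent
\textbf{Step 3: The graph.} Write $a=\alpha_j(X)$ and $b=\alpha_i(X)$. Choose bases $v_1,\dots,v_a$ of $W(X)^*$ and $z_0,\dots,z_b$ of $Z_i(X)$ satisfying the following conditions, where $Q$ ranges over the subspheres of rank at least $i+1$.
\begin{enumerate}[(G1)]
\item The cycle $z_0$ is nonzero on every cell of rank $i$.
\item The functionals $v_1,\dots,v_{\alpha_j(Q)}$ restrict to a basis of $W(Q)^*$.
\item The products $(z_s\cdot v)_Q$ with $0\le s\le\alpha_i(Q)$ and $v\in W(X)^*$ span a space of dimension at least $\alpha_{j,i}(Q)+\alpha_j(Q)$.
\end{enumerate}
These are finitely many Zariski-open conditions, so it suffices to see that each one can be met. For (G1), every cell of rank $i$ lies in the boundary of a cell of rank $i+1$. For (G2), we have $W(Q)\subseteq W(X)$. For (G3), take $z_0,\dots,z_{\alpha_i(Q)}$ to be a basis of $Z_i(Q)\subseteq Z_i(X)$ and apply \eqref{eq:span}.

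Order the pairs $(t,s)\in[a]\times\{0,\dots,b\}$ first by $s$ and then by $t$. Let $G^+$ be the set of pairs for which $(z_s\cdot v_t)_X$ is not in the span of the earlier products. By \eqref{eq:span}, we have $|G^+|=\alpha_{j,i}(X)+a$.

We claim that $G^+$ contains all $a$ pairs with $s=0$. By (G1), it is enough to show that the spaces $W_\sigma$ with $\rk\sigma=i$ span $W(X)$. For a cell $\rho$ of rank $j+1$, put $e_\rho=\partial\rho/\ell(\partial\rho)$. These cycles span $Z_j(X)$, so their differences span $W(X)$. The cells of ranks $j+1$ and $j+2$ form a connected poset, since rank selection preserves the Cohen--Macaulay property \cite[Theorem III.4.5]{St96}. Hence $W(X)$ is spanned by differences $e_\rho-e_{\rho'}$ with $\rho$ and $\rho'$ in a common cell of rank $j+2$. Each of these lies in some $W_\sigma$ with $\rk\sigma=i$, which proves the claim.

Let $G_{j,i}$ be the set of pairs in $G^+$ with $s\ge1$. It has exactly $\alpha_{j,i}(X)$ elements.

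\medskip\noindent
\textbf{Step 4: Restriction.} Fix $Q$, and let $G_Q^+$ be the set of pairs for which $(z_s\cdot v_t)_Q$ is not in the span of the earlier products in $K(Q)$. The projection $K(X)\to K(Q)$ preserves linear relations, so $G_Q^+\subseteq G^+$. The product $(z_s\cdot v)_Q$ depends only on the restriction of $v$ to $W(Q)$. By (G2), every pair in $G_Q^+$ therefore has $t\le\alpha_j(Q)$. By (G3), at least $\alpha_{j,i}(Q)+\alpha_j(Q)$ pairs in $G_Q^+$ have $s\le\alpha_i(Q)$. At most $\alpha_j(Q)$ of them have $s=0$, and the others lie in $G_{j,i}\cap([\alpha_j(Q)]\times[\alpha_i(Q)])$.
\end{proof}

\subsection{Consequences}

We now attach one cone for each equator, as in \cite[Section 3]{MN}.

\begin{theorem}\label{thm:cones}
Let $X$ be an $S$-shellable sphere of any rank $n$. There is an $(n-1)$-colored complex $\Delta$ with $f_S(\Delta)=\alpha_S(X)$ for every $S\subseteq[n-1]$ that has at most one element larger than $4$.
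\end{theorem}

\begin{proof}
For each color $i\le4$, take vertices $(i,1),\dots,(i,\alpha_i(X))$. The sparse subsets of $[4]$ with more than one element are $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$. For each such pair $j<i$ with $i\le n-1$, join $(j,t)$ to $(i,s)$ whenever $(t,s)\in G_{j,i}$. The resulting graph $H$ satisfies $f_S(H)=\alpha_S(X)$ for all $S\subseteq[4]$.

Let $5\le k\le n-1$ and $Q\in\EE_k(X)$. Let $H_Q\subseteq H$ have the vertices $(i,s)$ with $i\le4$ and $s\le\alpha_i(Q)$. For each sparse pair $j<i\le\min(4,k-2)$, give $H_Q$ exactly $\alpha_{j,i}(Q)$ edges of $G_{j,i}$ between these vertices. Theorem~\ref{thm:graph} allows this, because $\rk Q=k-1\ge i+1$. Then $f_T(H_Q)=\alpha_T(Q)$ for all $T\subseteq[4]$.

Form $\Delta$ from $H$ by adding, for each such $Q$, a new vertex of color $k$ whose link is $H_Q$. For $T\subseteq[4]$ and $k\ge5$ we get
\[
f_{T\cup\{k\}}(\Delta)=\sum_{Q\in\EE_k(X)}\alpha_T(Q)=\alpha_{T\cup\{k\}}(X).
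\]
Here the second equality is Proposition~\ref{prop:equators}(a) if $T\subseteq[k-2]$, and both sides vanish otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n\le7$, the only sets not covered by Theorem~\ref{thm:cones} contain both $5$ and $6$. For these, $\alpha_S(X)=0$, and the complex just constructed has $f_S(\Delta)=0$.
\end{proof}

\section{Boxes and Arbitrary Dimension}\label{sec:box}

For larger $n$, we do not follow the individual equators. We place all faces with a given color set inside one box, and use the equators only to choose its side lengths.

\subsection{A Motivating Example}
Return to the $6$-simplex of Section~\ref{sec:ex}. Its $34$ triangles with colors $1,3,5$ fit inside $[2]\times[5]\times[4]$. The three two-dimensional projections of this box have $10$, $8$ and $20$ elements. These are below the available numbers of edges, which are $25$, $18$ and $25$, and the remaining edges can be added freely.

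By contrast, Karu \cite{Ka15} considered a polynomial with
\[
\alpha_1=\alpha_3=\alpha_5=2,\qquad\alpha_{1,3}=\alpha_{1,5}=\alpha_{3,5}=1,\qquad\alpha_{1,3,5}=2.
\]
It satisfies all of his inequalities. However, no box of volume $2$, even with real side lengths, has three projections of area at most $1$. The next result shows that this polynomial is not the $\cc\dd$-index of an $S$-shellable sphere.

\subsection{Boxes from Equators}

The following statement is modeled on the box theorem of Bollob\'as and Thomason \cite{BT} for projections of bodies. The induction refines the one in \cite[Section 2]{Ka15}.

\begin{proposition}\label{prop:box}
Let $X$ be an $S$-shellable sphere with $\alpha_S(X)>0$. There are real numbers $x_i\ge1$, $i\in S$, such that
\[
\prod_{i\in S}x_i=\alpha_S(X),\qquad\prod_{i\in T}x_i\le\alpha_T(X)\quad\text{for all }T\subseteq S.
\]
Moreover, if $S\ne\emptyset$ and $k=\max S$, then $\prod_{i\in T}x_i\le\max_{Q\in\EE_k(X)}\alpha_T(Q)$ for all $T\subseteq S\setminus\{k\}$.
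\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Put $S'=S\setminus\{k\}$, and let $\mathcal F$ be the multiset of all $Q\in\EE_k(X)$ with $\alpha_{S'}(Q)>0$. By Proposition~\ref{prop:equators}(a), the numbers $p_Q=\alpha_{S'}(Q)/\alpha_S(X)$, $Q\in\mathcal F$, sum to $1$. Let $(x_i^Q)_{i\in S'}$ be given by the induction hypothesis for $Q$, and set
\[
x_i=\prod_{Q\in\mathcal F}(x_i^Q)^{p_Q}\quad(i\in S'),\qquad x_k=\prod_{Q\in\mathcal F}p_Q^{-p_Q}.
\]
All of these are at least $1$, and
\[
\prod_{i\in S}x_i=\prod_{Q\in\mathcal F}\bigl(\alpha_{S'}(Q)/p_Q\bigr)^{p_Q}=\alpha_S(X).
\]
Let $T\subseteq S'$. By Proposition~\ref{prop:equators}(b),
\[
\prod_{i\in T}x_i\le\prod_{Q\in\mathcal F}\alpha_T(Q)^{p_Q}\le\max_{Q\in\EE_k(X)}\alpha_T(Q)\le\alpha_T(X).
\]
By the weighted AM--GM inequality and Proposition~\ref{prop:equators}(a),
\[
x_k\prod_{i\in T}x_i\le\prod_{Q\in\mathcal F}\bigl(\alpha_T(Q)/p_Q\bigr)^{p_Q}\le\sum_{Q\in\mathcal F}\alpha_T(Q)\le\alpha_{T\cup\{k\}}(X).\qedhere
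\]
\end{proof}

From now on, the vertices of each color are indexed by positive integers. A face with color set $T$ is then a tuple indexed by $T$, and its subfaces are its coordinate projections. We write $\pi_T$ for the projection to the coordinates in $T$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $S$ with $\alpha_S(X)>0$, take $(x_i)$ from Proposition~\ref{prop:box} and let $B_S=\prod_{i\in S}[\lceil x_i^m\rceil]$. Let $\Delta_m$ be the complex generated by all the boxes $B_S$. Then $f_T(\Delta_m)\ge\alpha_T(X)^m$, since $|B_T|\ge\alpha_T(X)^m$ whenever $\alpha_T(X)>0$.

As $x_i\ge1$, we have $\lceil x_i^m\rceil\le2x_i^m$. Hence $|\pi_TB_S|\le2^{|T|}\alpha_T(X)^m$ for $T\subseteq S$. There are at most $2^{n-1-|T|}$ sets $S\supseteq T$, and the upper bound follows.
\end{proof}

\subsection{Removing the Constant}

We need a special case of an inequality of Ehrenborg \cite{Eh}. We include a proof using equators.

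\begin{lemma}\label{lem:monotone}
Let $P$ be an $n$-polytope and let $S\subseteq[n-1]$ be nonempty and sparse. Then $\alpha_S(\partial P)\ge\alpha_{S\setminus\{\max S\}}(\partial P)$.
\end{lemma}

\begin{proof}
Passing to the dual polytope exchanges the largest and smallest elements of $S$. So it suffices to prove the following: if $X$ is an $S$-shellable subsphere of the boundary of a polytope and $S\subseteq[\rk X-1]$ is sparse with smallest element $j$, then $\alpha_S(X)\ge\alpha_{S\setminus\{j\}}(X)$.

Suppose that $S=\{j\}$. The sphere $X$ has at least two cells of rank $j+1$. They are distinct faces of a polytope, so their boundaries have different supports. Thus $\dim Z_j(X)\ge2$, and $\alpha_j(X)\ge1$ by \eqref{eq:cycles}. If $|S|\ge2$, put $k=\max S$, apply induction to each $Q\in\EE_k(X)$ and the set $S\setminus\{k\}$, and sum using Proposition~\ref{prop:equators}(a).
\end{proof}

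\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $\alpha_S=\alpha_S(\partial P)$, $D=2^n$ and $\varepsilon=D^{-n}=2^{-n^2}$. By Lemma~\ref{lem:monotone}, $\alpha_S>0$ for every sparse $S\subseteq[n-1]$. We first construct, for each nonempty sparse $S$, a box $B_S$ such that
\begin{equation}\label{eq:slack}
|B_S|\ge\alpha_S,\qquad|\pi_TB_S|\le2^{|T|-n}\alpha_T\quad\text{for }\emptyset\ne T\subsetneq S.
\end{equation}

\medskip\noindent
\textbf{The boxes.} If $|S|=1$, take $B_S=[\alpha_S]$. Otherwise, put $k=\max S$ and $S'=S\setminus\{k\}$, and take $(x_i)$ from Proposition~\ref{prop:box}. The last part of that proposition, Proposition~\ref{prop:equators}(b) and the hypothesis on facets give
\begin{equation}\label{eq:light}
\prod_{i\in T}x_i\le\varepsilon\alpha_T\qquad(\emptyset\ne T\subseteq S').
\end{equation}
Taking $T=S'$ and using Lemma~\ref{lem:monotone}, we find that $x_k\ge\alpha_S/(\varepsilon\alpha_{S'})\ge D^n$.

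We now stretch the box in the directions of $S'$ and shrink it in the direction $k$. Let $B_S=\prod_{i\in S}[y_i]$, where
\[
y_i=D\lceil x_i\rceil\quad(i\in S'),\qquad y_k=\bigl\lceil x_kD^{-|S'|}\bigr\rceil .
\]
Then $|B_S|\ge\alpha_S$. Moreover, $y_i\le2Dx_i$ for $i\in S'$, and $y_k\le2x_kD^{-|S'|}$ because $x_k\ge D^n$. Let $\emptyset\ne T\subsetneq S$. If $k\in T$, then
\[
|\pi_TB_S|\le2^{|T|}D^{|T|-|S|}\alpha_T\le2^{|T|}D^{-1}\alpha_T.
\]
If $k\notin T$, then \eqref{eq:light} gives
\[
|\pi_TB_S|\le(2D)^{|T|}\varepsilon\alpha_T\le2^{|T|}D^{-1}\alpha_T.
\]
This proves \eqref{eq:slack}.

\medskip\noindent
\textbf{The complex.} For nonempty sparse $T$, let $U_T$ be the union of the projections $\pi_TB_S$ over all sparse $S\supsetneq T$. There are fewer than $2^{n-1-|T|}$ such sets $S$, so $|U_T|\le\alpha_T$ by \eqref{eq:slack}. Since $|B_T|\ge\alpha_T$, we can choose a set $\Delta_T$ of exactly $\alpha_T$ tuples with $U_T\subseteq\Delta_T\subseteq U_T\cup B_T$.

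Every member of $\Delta_T$ lies in $\pi_TB_S$ for some $S\supseteq T$. Its projection to a nonempty $T'\subsetneq T$ therefore lies in $U_{T'}\subseteq\Delta_{T'}$. Hence the sets $\Delta_T$, together with the empty face, form an $(n-1)$-colored complex with flag $f$-vector $(\alpha_T)$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:mult}
Let $p_S,q_S\ge0$ and $C>0$. Suppose that $\prod_Sf_S(\Delta)^{p_S}\le C\prod_Sf_S(\Delta)^{q_S}$ for every $(n-1)$-colored complex $\Delta$. Then every $S$-shellable sphere $X$ of rank $n$ satisfies
\[
\prod_S\alpha_S(X)^{p_S}\le\prod_S\alpha_S(X)^{q_S}.
\]
\end{corollary}

\begin{proof}
Apply the hypothesis to the complexes $\Delta_m$ of Theorem~\ref{thm:B}, take $m$-th roots, and let $m\to\infty$.
\end{proof}

An explicit family of such inequalities comes from covers.

\begin{corollary}\label{cor:cover}
Let $X$ be an $S$-shellable sphere. If $T_1,\dots,T_l$ are subsets of $S$ and each element of $S$ lies in at least $r\ge1$ of them, then
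\[
\alpha_S(X)^r\le\alpha_{T_1}(X)\cdots\alpha_{T_l}(X).
\]
\end{corollary}

\begin{proof}
We may assume that $\alpha_S(X)>0$. Multiply the inequalities of Proposition~\ref{prop:box} for $T_1,\dots,T_l$, and use $x_i\ge1$.
\end{proof}

For $r=1$ and $l=2$, this is the inequality of \cite{Ka15}. The first new instance is the Loomis--Whitney type inequality $\alpha_{1,3,5}^2\le\alpha_{1,3}\,\alpha_{1,5}\,\alpha_{3,5}$.

\begin{corollary}\label{cor:bounded}
Fix $n$ and $M$. Conjecture~\ref{conj} holds for all but finitely many combinatorial types of $n$-polytopes whose facets have at most $M$ vertices, and for their duals. In particular, it holds for all but finitely many cubical $n$-polytopes.
\end{corollary}

\begin{proof}
The numbers $\alpha_T(\partial F)$ are bounded in terms of $M$. By Theorem~\ref{thm:C}, it suffices to show that $\alpha_T(\partial P)$ tends to infinity with the number of vertices of $P$, for each nonempty sparse $T\subseteq[n-1]$. By Lemma~\ref{lem:monotone}, we may take $T=\{j\}$.

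Let $N$ be the number of faces of rank $j+1$. Their boundaries are distinct vectors in $Z_j(\partial P)$ with entries in $\{0,\pm1\}$. A vector in a subspace of dimension $e$ is determined by $e$ suitable coordinates, so $N\le3^{\alpha_j(\partial P)+1}$ by \eqref{eq:cycles}. Each vertex is the intersection of the faces of rank $j+1$ that contain it, so $P$ has at most $2^N$ vertices. This gives the required growth.

For the duals, replace each color $i$ by $n-i$.
\end{proof}

\section{Future Directions}\label{sec:future}

The first case not covered by Theorem~\ref{thm:A} is $n=8$. There an equator of rank $6$ may involve the three colors $1,3,5$, so the graph of Theorem~\ref{thm:graph} would have to be replaced by a two-dimensional complex. The complex built in Theorem~\ref{thm:cones} has the right size, but it is tailored to the equators of $X$. We do not know that it has room for other subspheres.

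\begin{question}
Let $P$ be a polytope. Is there a complex with flag $f$-vector $(\alpha_S(\partial P))_{S\subseteq[5]}$ that contains, for every subsphere $Q$ of $\partial P$ of rank $6$, a subcomplex with flag $f$-vector $(\alpha_S(Q))_{S\subseteq[5]}$?
\end{question}

A positive answer would prove the conjecture for $8$-polytopes, by the cone construction of Theorem~\ref{thm:cones}.

Theorem~\ref{thm:C} and its dual leave out the polytopes that have both a dominant facet and a dominant vertex figure, such as pyramids. The hypothesis on facets is used only to create the slack in \eqref{eq:slack}. For sets with at least three elements, this slack may have other sources.

\begin{question}
For fixed $n$, does Conjecture~\ref{conj} hold for all but finitely many $n$-polytopes?
\end{question}

Finally, our complexes depend on generic or arbitrary choices. For simplicial spheres, Karu \cite{Ka15} gave an explicit algebra in terms of lattice paths.

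\begin{question}
Can the faces of $\Delta$ in Theorem~\ref{thm:A} be described explicitly, for instance by the blocks of chains in \cite{CGS} that contribute a single $\cc\dd$-word?
\end{question}

\end{document}
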